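\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oQ}{\overline{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Optimal Hardy Inequality on Ergodic Graphs]{Optimal Hardy Inequality for Fractional Laplacians on Ergodic Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian and its fractional powers on stationary ergodic graphs over $\Z^d$. Assuming only connectedness, a finite second moment and a non-degenerate effective conductivity, we obtain an optimal Hardy weight which is asymptotic to the sharp Euclidean weight on a set of full density. For independent conductances, we characterize when these asymptotics hold on the whole graph. This is the case for every supercritical percolation cluster.
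\end{abstract}
\maketitle

\section{Introduction}

In \cite{Her77}, Herbst determined the best constant in the \emph{fractional Hardy inequality}
\begin{equation}\label{e:herbst}
\int_{\R^d}|p|^{2\s}|\widehat f(p)|^2\dd p\ge c_{d,\s}\int_{\R^d}\frac{|f(x)|^2}{|x|^{2\s}}\dd x,
\qquad c_{d,\s}=4^\s\frac{\Gamma(\frac{d+2\s}4)^2}{\Gamma(\frac{d-2\s}4)^2},
\end{equation}
where $0<\s<d/2$, see also \cite{FLS08}. For $\s=1$, this is the classical constant $(d-2)^2/4$. On graphs, one looks for weights which are optimal in the sense of \cite{DFP14,KPP18}, and the sharp constant appears in their asymptotics. Keller and Nietschmann \cite{KN23} proved that the weight found by Ciaurri and Roncal \cite{CR18} for the fractional Laplacian on $\Z$ is optimal. It behaves like $c_{1,\s}|x|^{-2\s}$ at infinity. Their proof rests on explicit formulas for the kernels.

Here, we show that this phenomenon is universal. We consider a stationary ergodic weighted graph over $\Z^d$ with Laplacian $\Delta$ and effective matrix $A$. If $A$ is positive definite, then $\Delta^\s$, for $0<\s\le1$ and $2\s<d$, has an optimal Hardy weight with
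\[
w(x)=\frac{c_{d,\s}+o(1)}{(x\cdot A^{-1}x)^{\s}}
\]
on a set of vertices of full density. We assume neither ellipticity nor mixing nor local finiteness, and no negative moment of the conductances. For independent conductances, we give a necessary and sufficient moment condition for the asymptotics to hold without an exceptional set. In particular, the infinite cluster of supercritical bond percolation in dimension $d\ge3$ carries an optimal Hardy weight asymptotic to $a(d-2)^2/(4|x|^2)$, where $a$ is its diffusion constant.

The existence of optimal weights is by now well understood. Hake, Keller and Pogorzelski \cite{HKP26c} showed that the square root of the Green's function yields one on every transient graph without killing term. Much less is known about their size. The sharp asymptotics on the standard lattice were found in \cite{KPP18} for $\s=1$ and in \cite{HKP26a,HKP26c} for $\s<1$. Graphs with suitable heat kernel bounds are treated in \cite{HKP26b}. Even on the standard lattice the Euclidean constant is in general only visible at infinity: for $\s=1$, it is the best global constant for the weight $|x|^{-2}$ precisely in dimensions $3\le d\le 8$, see \cite{Alp26,Liz26}.

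The work closest to ours is that of Keller and Lemm \cite{KL23}, who asked how robust the inverse-square law is. For $\s=1$ and uniformly elliptic coefficients, they established this law for spatial averages of the Green's function weight and, in random environments, for its moments. That weight cannot have the pointwise asymptotics above in general. For instance, it vanishes at every leaf of a percolation cluster other than the pole. We therefore take a different route which uses no estimates on Green's functions or heat kernels.

The paper is organized as follows. Section~\ref{s:setup} contains the definitions and the main results. In Section~\ref{s:poincare}, we derive a Poincar\'e inequality from the positivity of $A$. It is used in Section~\ref{s:family} to obtain a family of Hardy weights with almost sharp constants. In Section~\ref{s:optimality}, we pass from this family to an optimal weight.

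\section{Set-Up and Main Results}\label{s:setup}

We first introduce ergodic graphs and their fractional Laplacians. We then recall what optimality means and state the two main theorems.

Let $(\Omega,\PP)$ be a probability space with an ergodic, measure preserving action $(\tau_x)_{x\in\Z^d}$. Let $b=b_\omega:\Z^d\times\Z^d\to[0,\infty)$ be symmetric with zero diagonal, measurable in $\omega$, and \emph{stationary}, that is,
\[
b_\omega(x+z,y+z)=b_{\tau_z\omega}(x,y).
\]
We put $\deg(x)=\sum_yb(x,y)$ and $X=\{x\mid\deg(x)>0\}$. Throughout, we assume:
\begin{itemize}
\item[(A1)] $\E\sum_z b(0,z)|z|^2<\infty$.
\item[(A2)] Almost surely, $X$ is non-empty and the graph $b$ over $X$ is connected.
\end{itemize}
Then $\theta=\PP(0\in X)$ is positive. In percolation models, we set $b=0$ outside of the infinite cluster. We write $B_r(y)$ for the closed Euclidean ball and $B_r=B_r(0)$. A set $Y\subseteq X$ has \emph{full density} if $\#((X\setminus Y)\cap B_r)=o(r^d)$.

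The Laplacian $\Delta\ge0$ is the self-adjoint operator on $\ell^2(X)$ associated with the closure of
\[
Q(u)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))^2
\]
on the finitely supported functions $C_c(X)$. For $0<\s\le1$, we let
\[
Q^\s(u)=\|\Delta^{\s/2}u\|^2 .
\]
On $C_c(X)$, this is again the form of a connected graph over $X$, a priori with a killing term, see \cite[Theorem~24]{HKP26b}.

For $w:X\to[0,\infty)$, we write $w(u)=\sum_Xwu^2$. We call $w$ a \emph{Hardy weight} of $\Delta^\s$ if $Q^\s\ge w$ on $C_c(X)$. It is \emph{critical} if there is no other Hardy weight above it. In this case, $(\Delta^\s-w)\psi=0$ has a positive solution which is unique up to a factor, the \emph{Agmon ground state}. A critical weight is \emph{null-critical}, or \emph{optimal}, if $w(\psi)=\infty$.

The \emph{effective matrix} is the symmetric matrix $A\ge0$ given by
\begin{equation}\label{e:A}
\theta\,\xi\cdot A\xi=\inf_\chi\frac12\,\E\sum_zb(0,z)\big(\xi\cdot z+\chi\circ\tau_z-\chi\big)^2,\qquad\xi\in\R^d,
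\end{equation}
where $\chi$ runs over the bounded measurable functions on $\Omega$, cf.\ \cite{Bis11}. For the standard lattice, $A$ is the identity. On $L^2(\R^d)$, we consider the forms
\[
\oQ^\s(f)=\int(p\cdot Ap)^\s|\widehat f(p)|^2\dd p,\qquad \oQ(f)=\oQ^1(f)=\int\nabla f\cdot A\nabla f.
\]
If $A$ is positive definite, then we put $|x|_A=(x\cdot A^{-1}x)^{1/2}$ and
\[
W_\s(x)=c_{d,\s}|x|_A^{-2\s},\quad x\ne0,\qquad W_\s(0)=1 .
\]
After a linear change of variables, \eqref{e:herbst} states that $\oQ^\s(f)\ge\int W_\s f^2$. The constant cannot be improved on $C_c^\infty(\R^d)$.

\begin{thm}\label{main}
Let $0<\s\le1$ and $2\s<d$. If $A$ is positive definite, then almost surely there is a set $Y\subseteq X$ of full density, independent of $\s$, such that the following holds.
\begin{itemize}
\item[(a)] There is an optimal Hardy weight $w$ of $\Delta^\s$ which is strictly positive on $Y$, vanishes elsewhere and satisfies
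\[
\lim_{x\in Y,\ |x|\to\infty}\frac{w(x)}{W_\s(x)}=1 .
\]
\item[(b)] No Hardy weight of $\Delta^\s$ is bounded below by $\lambda W_\s$ with $\lambda>1$ on a set of full density.
\item[(c)] One can take $Y=X$ if $b$ is deterministic, or if $\E\, b(0,e_j)^{-p}<\infty$ for $p=\max\{1,d/2\}$ and all unit vectors $e_j$.
\end{itemize}
If $A=0$, then almost surely every Hardy weight $w$ of $\Delta^\s$ satisfies $\sum_{X\cap B_r}w=o(r^{d-2\s})$.
\end{thm}

When the law of $b$ is invariant under the symmetries of the lattice, $A$ is a multiple of the identity. For such laws, a Hardy weight of order $|x|^{-2\s}$ on a set of full density therefore exists if and only if the effective conductivity is positive. In both cases of (c), the positivity of $A$ is automatic. The deterministic case covers all irreducible symmetric random walks with finite variance.

The exceptional set in Theorem~\ref{main} is needed in general. To make this precise, let $d\ge2$ and let the nearest-neighbor edges of $\Z^d$ carry independent copies of a random variable $\beta\ge0$. Assume that $\E\beta<\infty$ and that $\PP(\beta>0)$ exceeds the critical probability $p_c$ of bond percolation. We keep only the unique infinite cluster of edges with positive conductance. Let $D$ be the sum of $2d$ independent copies of $\beta$.

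\begin{thm}\label{iid}
For independent conductances as above, $A=aI$ with $a>0$, so Theorem~\ref{main} applies. Moreover, for $0<\s\le1$ and $2\s<d$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\E\big[D^{-d/2}1_{\{D>0\}}\big]<\infty$.
\item[(ii)] With positive probability, there is $c>0$ such that $c(1+|x|)^{-2\s}$ is a Hardy weight of $\Delta^\s$.
\item[(iii)] Almost surely, $\Delta^\s$ has a strictly positive optimal Hardy weight with
\[
w(x)=\big(a^\s c_{d,\s}+o(1)\big)|x|^{-2\s},\qquad x\in X,\ |x|\to\infty .
\]
\end{itemize}
In particular, \emph{(iii)} holds for supercritical Bernoulli percolation.
\end{thm}

We outline the proof and the origin of its ingredients. The matrix $A$ comes with $d$ stationary divergence-free flows. Testing a bounded function of small energy against them shows that its gradient is a bounded measure plus the divergence of a term which is small in $L^1$. The weak type estimate for singular integrals turns this into compactness. This last step is the idea of Allard's strong constancy lemma \cite{All86}, see also \cite{DPR16}. Chaining medians then gives a Poincar\'e inequality on a set of full density. Poincar\'e inequalities with random weights were obtained under moment conditions in \cite{MO16}.

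Next, we average functions on $X$ over balls whose radius is a small multiple of the distance to the origin. This gives a single map into functions on $\R^d$ which is almost a contraction for both the norm and the energy. By the Heinz inequality, it transfers \eqref{e:herbst} to the graph for all $\s$ at once. Finally, an inductive construction turns a weight which is sharp at infinity into an optimal one with the same asymptotics.

The exponent $d/2$ and the use of $2d$ disjoint paths in the proof of Theorem~\ref{iid} are familiar from work on local limit theorems and spectral homogenization \cite{BKM15,FHS19}.

\section{A Poincar\'e Inequality}\label{s:poincare}

This section provides the compactness on which everything else is built. We begin with some notation.

For a function $g$ on $\Omega$, we write $g(x)=g(\tau_x\omega)$. If $g$ is integrable, then by the ergodic theorem, almost surely
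\begin{equation}\label{e:erg}
r^{-d}\sum_{x\in\Z^d}g(x)\phi(x/r)\to\E g\int\phi,\qquad r\to\infty,
\end{equation}
for all Riemann integrable $\phi$ of compact support. The convergence is uniform over translates of $\phi$ by vectors from a bounded set. We use \eqref{e:erg} for countably many $g$ and discard the corresponding null sets. Applied to the tails of the series in (A1), it gives for every $\kappa>0$
\begin{equation}\label{e:tail}
\sum_{x\in B_{\kappa r}}\sum_zb(x,x+z)|z|^2\min\{1,|z|/r\}=o(r^d).
\end{equation}
For $x\in\Z^d$, let $\pi(x)$ be the point of $X$ closest to $x$, with ties broken lexicographically. By \eqref{e:erg}, we have $|\pi(x)-x|=o(|x|)$.

For $u:X\to\R$ and $S\subseteq\R^d$, we put
\[
e_u(x)=\frac12\sum_yb(x,y)(u(x)-u(y))^2,\qquad Q_S(u)=\sum_{x\in X\cap S}e_u(x).
\]
For $x\in X$ and $s\in\N$, let $k_s(x)$ be the least $k\in\N$ such that every point of $X\cap B_s(x)$ is joined to $x$ by a path in $B_k(x)$ along which $\sum 1/b\le k$. It is stationary, and it is finite by (A2). The Cauchy--Schwarz inequality yields
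\begin{equation}\label{e:path}
(u(x)-u(x'))^2\le k\,Q_{B_k(x)}(u),\qquad x'\in X\cap B_s(x),\quad k\ge k_s(x).
\end{equation}

We recall the flows associated with $A$. Consider the $L^2$ space over $\Omega\times\Z^d$ with the measure $\frac12b_\omega(0,z)\dd\PP(\omega)$. Let $V_\xi$ be the projection of $\xi\cdot z$ onto the orthogonal complement of the gradients $\chi\circ\tau_z-\chi$ with bounded $\chi$. It is linear in $\xi$. Put
\[
V_\xi(x,y)=V_\xi(\tau_x\omega,y-x),\qquad q_\xi(x,y)=b(x,y)V_\xi(x,y).
\]
As $V_\xi$ is a limit of functions $\xi\cdot z+\chi\circ\tau_z-\chi$, the flow $q_\xi$ is antisymmetric. Orthogonality to gradients means that $\sum_yq_\xi(x,y)=0$. Together with \eqref{e:A}, it also gives
\begin{equation}\label{e:flow}
\frac12\E\sum_zb(0,z)V_\xi V_\zeta=\theta\,\xi\cdot A\zeta,\qquad\frac12\E\sum_zq_\xi(0,z)z=\theta A\xi .
\end{equation}
Moreover, $\E\sum_z|q_\xi(0,z)||z|<\infty$ by (A1). For finitely supported $v$ and $\Phi$, antisymmetry and the vanishing divergence imply
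\begin{equation}\label{e:parts}
\sum_{x,y}q_\xi(x,y)\Phi(x)(v(y)-v(x))=-\sum_{x,y}q_\xi(x,y)v(x)(\Phi(y)-\Phi(x)).
\end{equation}

\begin{pro}[Compactness]\label{p:compact}
If $A$ is positive definite, then the following holds almost surely. Let $B\subseteq\R^d$ be an open ball and let $2B$ be the concentric ball of twice the radius. Let $r_n\to\infty$ and $v_n:X\to[-1,1]$ satisfy $Q_{r_n(2B)}(v_n)=O(r_n^{d-2})$. Then there is $f\in H^1(B)$ such that, along a subsequence,
\begin{equation}\label{e:conv}
r_n^{-d}\sum_{x\in X\cap r_nB}\phi(x/r_n)\Psi(v_n(x))\to\theta\int_B\phi\,\Psi(f)
\end{equation}
for all continuous $\phi:\R^d\to\R$ and $\Psi:\R\to\R$, and
\begin{equation}\label{e:liminf}
\liminf_{n\to\infty}r_n^{2-d}Q_{r_nS}(v_n)\ge\theta\int_S\nabla f\cdot A\nabla f
\end{equation}
for all open $S\subseteq B$.
\end{pro}

\begin{proof}
We often omit the index $n$. Multiply $v$ by $\zeta(\cdot/r)$, where $0\le\zeta\le1$ is Lipschitz, supported in $2B$ and equal to $1$ near $\overline B$. This leaves $v$ unchanged on $rB$. By \eqref{e:tail}, it changes $Q_{rS}(v)$ by $o(r^{d-2})$. By (A1) and \eqref{e:erg}, we may thus assume that $v$ is supported in $r(2B)$ and that $Q(v)=O(r^{d-2})$. We define
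\[
v^*(y)=v(\pi(\lfloor y\rfloor)),\qquad f_n(y)=v_n^*(r_ny),\qquad y\in\R^d .
\]
For large $n$, the function $f_n$ is supported in $3B$.

\emph{Step 1: A divergence identity.}
Fix $\xi$ and $\ell\in\N$. Write $q=q_\xi$ and $h=\ell^{-d}1_{[0,\ell)^d}$, and let
\begin{align*}
\nu(y)&=\frac12\sum_{x,z}q(x,x+z)\big(v(x+z)-v(x)\big)h(y-x),\\
F(y)&=\frac12\sum_{x,z}v(x)q(x,x+z)\,z\int_0^1h(y-x-tz)\dd t .
\end{align*}
Both functions belong to $L^1\cap L^\infty$. Applying \eqref{e:parts} to $\Phi(x)=\int\phi(y)h(y-x)\dd y$ with $\phi\in C_c^\infty(\R^d)$, we find $\dv F=\nu$ in the sense of distributions. By the Cauchy--Schwarz inequality and \eqref{e:erg},
\begin{equation}\label{e:nu}
\|\nu\|_1\le\frac12\sum_{x,y}|q(x,y)||v(y)-v(x)|\le Q(v)^{1/2}\Big(\sum_{x\in r(2B)}\sum_ybV_\xi^2\Big)^{1/2}\le Cr^{d-1},
\end{equation}
where $C$ does not depend on $\ell$.

\emph{Step 2: The field $F$ is close to $v^*\theta A\xi$.}
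We claim that
\begin{equation}\label{e:E}
\limsup_{n\to\infty}r^{-d}\|F-v^*\theta A\xi\|_1\le\eps_\ell,\qquad\text{where }\eps_\ell\to0\text{ as }\ell\to\infty .
\end{equation}
Let $G_\ell$ be defined like $F$, but with $v$ replaced by $1$ and the sum restricted to $|z|\le\ell$. Then
\[
F-v^*\theta A\xi=F_1+F_2+v^*(G_\ell-\theta A\xi).
\]
Here, $F_1$ consists of the terms of $F$ with $|z|>\ell$. The field $F_2$ consists of the terms with $|z|\le\ell$, with $v(x)$ replaced by $v(x)-v^*(y)$. We estimate the three summands in turn.

By \eqref{e:erg}, we have $\limsup r^{-d}\|F_1\|_1\le C\,\E\sum_{|z|>\ell}|q(0,z)||z|$.

A term of $F_2(y)$ is non-zero only if $x\in X$ and $|y-x|\le C\ell$. In this case, $|\pi(\lfloor y\rfloor)-x|\le s$ for an integer $s$ depending only on $\ell$ and $d$. Hence,
\[
\|F_2\|_1\le\sum_{x\in X}g(x)\osc(x),\qquad g=\sum_z|q(0,z)||z|,\qquad\osc(x)=\max_{X\cap B_s(x)}|v-v(x)| .
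\]
The function $\osc$ is bounded by $2$ and vanishes outside of $r(3B)$ for large $r$. For fixed $k$, the estimate \eqref{e:path} gives
\[
\sum_{k_s(x)\le k}\osc(x)^2\le Ck^{d+1}Q(v)=O(r^{d-2}).
\]
So, the points with $\max\{k_s,g\}\le k$ contribute $O(r^{d-1})$ to the bound for $\|F_2\|_1$. It follows that
\[
\limsup r^{-d}\|F_2\|_1\le C\,\E\big[g\,1_{\{\max\{k_s,g\}>k\}}\big].
\]
Letting $k\to\infty$, we see that the left hand side is zero.

By \eqref{e:erg}, the third summand contributes at most $C\,\E\int_{[0,1)^d}|G_\ell-\theta A\xi|\dd y$ to \eqref{e:E}. For fixed $y,z,t$, the sum $\sum_xq(x,x+z)h(y-x-tz)$ is the average of $q(x,x+z)$ over a lattice cube of side $\ell$. Its distance $\delta_\ell(z)$ from $\E q(0,z)$ in $L^1(\PP)$ does not depend on $y$ and $t$. It is at most $2\E|q(0,z)|$, and it tends to zero as $\ell\to\infty$ by the mean ergodic theorem. By \eqref{e:flow}, the contribution is at most
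\[
C\sum_z|z|\delta_\ell(z)+C\,\E\sum_{|z|>\ell}|q(0,z)||z| .
\]
This tends to zero by dominated convergence, and \eqref{e:E} follows.

\emph{Step 3: Compactness.}
We choose $\xi=(\theta A)^{-1}e_j$ and rescale. Steps~1 and~2 give
\[
\partial_jf_n=\nu_j-\sum_k\partial_kE_{jk},\qquad\|\nu_j\|_1\le C,\qquad\limsup_{n\to\infty}\|E_{jk}\|_1\le\eps_\ell,
\]
with $\nu_j,E_{jk}\in L^1\cap L^\infty$. Let $P_t$ be the heat semigroup and $R_j$ the Riesz transforms on $\R^d$. Taking Fourier transforms, one checks that
\[
f_n-P_tf_n=-\sum_j\int_0^t\partial_jP_s\nu_j\dd s+\sum_{j,k}R_jR_k(1-P_t)E_{jk}.
\]
The first sum has $L^1$ norm at most $C\sqrt t$. The operators $R_jR_k$ are of weak type $(1,1)$, see \cite[Chapter~II]{Ste70}. Therefore,
\[
\limsup_{n\to\infty}\big|\{|f_n-P_tf_n|>\lambda\}\big|\le C(\sqrt t+\eps_\ell)/\lambda .
\]
The left hand side does not depend on $\ell$, so we may drop $\eps_\ell$. Since $|f_n|\le1$, the choice $\lambda=t^{1/4}$ yields
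\[
\limsup_{n\to\infty}\|f_n-P_tf_n\|_{L^1(3B)}\le Ct^{1/4}.
\]
For fixed $t$, the sequence $(P_tf_n)$ is bounded and equicontinuous. Hence, a subsequence of $(f_n)$ converges in $L^1$ to some $f$. By \eqref{e:erg}, the functions $1_X(\lfloor r\,\cdot\rfloor)$ converge to $\theta$ in the weak$^*$ topology of $L^\infty$. This gives \eqref{e:conv}.

\emph{Step 4: The lower bound.}
We test $\dv F=\nu$ with $\phi(\cdot/r)$ for $\phi\in C_c^\infty(\R^d)$. Using \eqref{e:nu} and \eqref{e:E}, and letting first $n$ and then $\ell$ tend to infinity, we obtain
\[
\frac{r^{1-d}}2\sum_{x,y}\phi(x/r)q_\xi(x,y)(v(y)-v(x))\to-\theta\int f\,A\xi\cdot\nabla\phi .
\]
For $\Phi\in C_c^\infty(S,\R^d)$, put $U(x,y)=r^{-1}V_{\Phi(x/r)}(x,y)$. We sum the inequality
\[
(v(y)-v(x))^2\ge2U(x,y)(v(y)-v(x))-U(x,y)^2
\]
against $\frac12b(x,y)$ over $x\in rS$ and all $y$. With \eqref{e:erg} and \eqref{e:flow}, we arrive at
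\[
\liminf_{n\to\infty}r^{2-d}Q_{rS}(v)\ge-2\theta\int f\dv(A\Phi)-\theta\int\Phi\cdot A\Phi .
\]
The supremum over $\Phi$ gives $f\in H^1(B)$ and \eqref{e:liminf}.
\end{proof}

We call a set $Y\subseteq X$ of full density \emph{regular} if there is $C\ge3$ with the following property. For every $\kappa>0$ and all sufficiently large $r$, depending on $\kappa$, we have
\begin{equation}\label{e:P}
\min_{m\in\R}\sum_{x\in Y\cap B_r(y)}(u(x)-m)^2\le Cr^2Q_{B_{Cr}(y)}(u)
\end{equation}
for all $y\in B_{\kappa r}$ and all $u:X\to\R$. It is important that $C$ does not depend on $\kappa$.

\begin{pro}[Poincar\'e inequality]\label{p:regular}
If $A$ is positive definite, then almost surely $X$ has a regular subset.
\end{pro}

\begin{proof}
Put $\delta=2^{-d-3}$. There is a deterministic $c>0$ such that, almost surely for all large $r\in\N$,
\begin{equation}\label{e:iso}
Q_{B_{2r}}(v)\ge cr^{d-2}
\end{equation}
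whenever $v:X\to[0,1]$ vanishes on at least half of $X\cap B_r$ and equals $1$ on at least a proportion $\delta$ of this set. Indeed, otherwise Proposition~\ref{p:compact} produces an $H^1$ function $f$ on the unit ball which vanishes on at least half of the ball and satisfies $\int f^2\ge\delta|B_1|$ and $\theta\int\nabla f\cdot A\nabla f\le c$. For small $c$, this contradicts the Euclidean Poincar\'e inequality.

Let $r_0$ be the least power of two such that, for all integers $r\ge r_0$, the statement \eqref{e:iso} holds and
\[
\theta|B_r|/2\le\#(X\cap B_r)\le2\theta|B_r| .
\]
This is a random variable, since it suffices to test \eqref{e:iso} on finitely supported $v$ with rational values.

Let $m(x,r)$ be the smallest median of $u$ on $X\cap B_r(x)$. If $x,x'\in X$ satisfy $|x-x'|\le r$ for an integer $r\ge\max\{r_0(x),r_0(x')\}$, then
\begin{equation}\label{e:med}
(m(x',r)-m(x,2r))^2\le Cr^{2-d}Q_{B_{4r}(x)}(u).
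\end{equation}
To see this, denote the two medians by $m'$ and $m$ and assume $m'\neq m$. The set $X\cap B_r(x')$ makes up at least a proportion $2\delta$ of $X\cap B_{2r}(x)$. So, we can apply \eqref{e:iso} with center $x$ and radius $2r$ to the truncation of $(u-m)/(m'-m)$ to $[0,1]$.

For $x\in X$, let $K(x)=\max\{r_0(x),k_{r_0(x)}(x)\}$. Consider a ball $B_r(y)$ with $r\ge1$, and put
\[
k=r^{2/(d+1)}\le r,\qquad Z=\{x\in X\cap B_r(y)\mid K(x)\le k\}.
\]
Let $s$ be the power of two with $2r\le s<4r$. For $x\in Z$, we compare $u(x)$ with $m(x,r_0(x))$ by \eqref{e:path} and then use \eqref{e:med} with $x'=x$ on dyadic scales. This gives
\[
|u(x)-m(x,s)|\le\big(kQ_{B_k(x)}(u)\big)^{1/2}+C\sum_{1\le2^j<s}2^{j(1-d/2)}Q_{B_{2^{j+2}}(x)}(u)^{1/2}.
\]
We take the $\ell^2$ norm over $x\in Z$. A point lies in at most $Ct^d$ of the balls $B_t(x)$, $t\ge1$. Hence, this norm is at most
\[
C\Big(k^{(d+1)/2}+\sum_{1\le2^j<s}2^j\Big)Q_{B_{9r}(y)}(u)^{1/2}\le CrQ_{B_{9r}(y)}(u)^{1/2}.
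\]
For a fixed $x_0\in Z$, the estimate \eqref{e:med} also gives
\[
(m(x,s)-m(x_0,2s))^2\le Cr^{2-d}Q_{B_{17r}(y)}(u),\qquad x\in Z.
\]
Thus, \eqref{e:P} holds with $Z$ in place of $Y\cap B_r(y)$.

Finally, let $Y=\{x\in X\mid K(x)^{d+1}\le|x|\}$. This set has full density by \eqref{e:erg}, as $K$ is stationary and finite. If $|y|\le\kappa r$ and $r\ge\kappa+1$, then $Y\cap B_r(y)\subseteq Z$. Hence, $Y$ is regular.
\end{proof}

Under a moment condition, no vertices have to be removed.

\begin{pro}\label{p:moment}
Let $p=\max\{1,d/2\}$. Assume that there are random variables $H\ge1$ and $\ell\ge\max\{1,|\pi(0)|\}$ with $\E(H\ell^{d+1})^p<\infty$ such that
\begin{equation}\label{e:H}
\big(u(\pi(0))-u(\pi(e_j))\big)^2\le H\,Q_{B_\ell}(u)
\end{equation}
for all $u$ and $j$. Then $A$ is positive definite and $X$ is almost surely regular.
\end{pro}

\begin{proof}
We use twice that, for every $x'\in\Z^d$,
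\begin{equation}\label{e:overlap}
\sum_x\ell(x)^{-d-1}1_{B_{\ell(x)}(x)}(x')\le\sum_x\max\{1,|x-x'|\}^{-d-1}\le C .
\end{equation}

First, let $u(x)=\xi\cdot x+\chi(\tau_x\omega)$ with bounded $\chi$. By stationarity, $u(\pi(e_j))-u(\pi(0))$ has expectation $\xi_j$. So, \eqref{e:H}, the Cauchy--Schwarz inequality and the bound in \eqref{e:overlap} give
\[
\xi_j^2\le\E\big[H\ell^{d+1}\big]\,\E\big[\ell^{-d-1}Q_{B_\ell}(u)\big]\le C\,\E e_u(0).
\]
Taking the infimum over $\chi$, we see that $A$ is positive definite.

Next, let $u$ be arbitrary, let $\tilde u=u\circ\pi$, and let $\Lambda$ be the set of lattice points in the cube of side $2r$ centered at $y$. With $s=2p/(p+1)$, the Sobolev--Poincar\'e inequality on $\Lambda$ and H\"older's inequality yield
\begin{align*}
\min_m\sum_\Lambda(\tilde u-m)^2&\le Cr^{2-d/p}\Big(\sum_{x\in\Lambda}\sum_j|\tilde u(x+e_j)-\tilde u(x)|^s\Big)^{2/s}\\
&\le Cr^2\Big(r^{-d}\sum_\Lambda(H\ell^{d+1})^p\Big)^{1/p}\sum_{x\in\Lambda}\ell(x)^{-d-1}Q_{B_{\ell(x)}(x)}(u).
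\end{align*}
Let $|y|\le\kappa r$ and let $r$ be large. By \eqref{e:erg}, the bracket in the last line is bounded by a constant independent of $\kappa$. Since $\E\ell^d<\infty$, we have $\ell(x)=o(|x|)$, so $\ell\le r$ on $\Lambda$. By \eqref{e:overlap}, the last sum is at most $CQ_{B_{Cr}(y)}(u)$. As $\tilde u=u$ on $X$, this is \eqref{e:P} for $Y=X$.
\end{proof}

\section{A Family of Almost Sharp Hardy Weights}\label{s:family}

We now transfer the Euclidean inequality to the graph. For $0<\s<1$, the spectral theorem gives
\begin{equation}\label{e:K}
Q^\s(u)=\frac{\sin\pi\s}{\pi}\int_0^\infty\inf_{v\in C_c(X)}\big(Q(v)+\lambda\|u-v\|^2\big)\lambda^{\s-2}\dd\lambda,
\end{equation}
because the infimum equals $\langle\lambda\Delta(\lambda+\Delta)^{-1}u,u\rangle$. The same formula holds for every self-adjoint operator $S\ge0$, with $v$ ranging over a form core. It implies the following version of the Heinz inequality. If $T$ is a linear map from $C_c(X)$ into the form domain of $S$, then
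\begin{equation}\label{e:heinz}
\left.\begin{aligned}\|Tu\|^2&\le a\|u\|^2\\ \|S^{1/2}Tu\|^2&\le aQ(u)\end{aligned}\right\}\text{ for all }u
\quad\Longrightarrow\quad\|S^{\s/2}Tu\|^2\le aQ^\s(u)\text{ for all }u.
\end{equation}

\begin{pro}\label{p:family}
If $A$ is positive definite, then the following holds almost surely. Let $Y$ be regular, $0<\s\le1$ and $2\s<d$. For every $\delta\in(0,1)$, there is $R>0$ such that
\[
w_{\s,\delta}(x)=\frac{(1-\delta)c_{d,\s}}{(R+|x|_A)^{2\s}}\,1_Y(x)
\]
is a Hardy weight of $\Delta^\s$.
\end{pro}

\begin{proof}
Fix a smooth $\eta\ge0$ with support in $B_{1/2}$ and $\int\eta=1$. Let $\eta_r=r^{-d}\eta(\cdot/r)$. For $u\in C_c(X)$, define
\[
N(y,r)=\sum_{x\in Y}\eta_r(x-y),\qquad Mu(y,r)=\frac1{N(y,r)}\sum_{x\in Y}\eta_r(x-y)u(x).
\]
For fixed $\kappa$, we have $N(y,r)\to\theta$ uniformly in $|y|\le\kappa r$. Below, $C$ denotes constants which do not depend on $\kappa$, $\eps$ and $R$, and $C_0$ is the constant in \eqref{e:P}. We abbreviate $Q_{y,r}(u)=Q_{B_{C_0r}(y)}(u)$.

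\emph{Step 1: Local estimates.}
Let $\kappa,\eps>0$. We claim that for all large $r$, all $|y|\le\kappa r$ and all $u$,
\begin{align}
\sum_{x\in Y\cap B_r(y)}\big(u(x)-Mu(y,r)\big)^2&\le Cr^2Q_{y,r}(u),\label{e:L1}\\
|\nabla_yMu|^2+|\partial_rMu|^2&\le Cr^{-d}Q_{y,r}(u),\label{e:L2}\\
\theta\,\nabla_yMu\cdot A\nabla_yMu&\le\sum_{x\in X}\eta_r(x-y)e_u(x)+\eps r^{-d}Q_{y,r}(u).\label{e:L3}
\end{align}
The first estimate follows from \eqref{e:P} and Jensen's inequality. The second follows from the first, since every first order derivative satisfies
\[
\partial Mu=N^{-1}\sum_{x\in Y}(u(x)-Mu)\,\partial\eta_r(x-y).
\]

Suppose that \eqref{e:L3} fails for $u_n$, $y_n$ and $r_n\to\infty$. We may assume that $y_n/r_n\to y$. By \eqref{e:L2}, we have $Q_{y_n,r_n}(u_n)>0$. After subtracting constants and scaling, we may further assume that $Mu_n(y_n,r_n)=0$ and $Q_{y_n,r_n}(u_n)=r_n^{d-2}$. The vectors
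\[
p_n=r_n\nabla_yMu_n(y_n,r_n)=-\frac{r_n^{-d}}{N(y_n,r_n)}\sum_{x\in Y}u_n(x)\nabla\eta\Big(\frac{x-y_n}{r_n}\Big)
\]
satisfy $|p_n|\le C$ and
\begin{equation}\label{e:fail}
\theta\,p_n\cdot Ap_n>r_n^{2-d}\sum_{x\in X}\eta\Big(\frac{x-y_n}{r_n}\Big)e_{u_n}(x)+\eps .
\end{equation}
Let $v_n$ be the truncation of $u_n$ to $[-t,t]$. By \eqref{e:L1}, replacing $u_n$ by $v_n$ in the formula for $p_n$ causes an error of at most $C/t$. We apply Proposition~\ref{p:compact} to $v_n/t$ on the open unit ball around $y$, and denote the limit of $v_n$ by $f$. Since $Y$ has full density, \eqref{e:conv} shows that, along the subsequence,
\[
\limsup_{n\to\infty}|p_n-p|\le C/t,\qquad p=-\int f\,\nabla\eta(\cdot-y)=\int\eta(\cdot-y)\nabla f .
\]
We use Jensen's inequality and then integrate \eqref{e:liminf} over the superlevel sets of $\eta(\cdot-y)$. Since $e_{v_n}\le e_{u_n}$, we obtain
\[
\theta\,p\cdot Ap\le\theta\int\eta(\cdot-y)\nabla f\cdot A\nabla f\le\liminf_{n\to\infty}r_n^{2-d}\sum_{x\in X}\eta\Big(\frac{x-y_n}{r_n}\Big)e_{u_n}(x).
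\]
If $t$ is large, this contradicts \eqref{e:fail}. So, \eqref{e:L3} holds.

\emph{Step 2: A global averaging map.}
For small $\eps>0$, put
\[
\rho(y)=\eps(R+|y|_A),\qquad Ju(y)=Mu(y,\rho(y)).
\]
Then $\rho\ge\eps R$ and $|y|\le(C/\eps)\rho(y)$. Thus, for large $R$, the estimates of Step~1 and the bound $|N/\theta-1|\le\eps$ hold at $(y,\rho(y))$ for all $y\in\R^d$. The function $Ju$ is Lipschitz and has compact support.

Since $|\nabla\rho|\le C\eps$, we have $|\rho(x)/\rho(y)-1|\le C\eps$ whenever $|x-y|\le C_0\rho(y)$. Consequently, for every $x$,
\begin{equation}\label{e:int}
\Big|\int\eta_{\rho(y)}(x-y)\dd y-1\Big|\le C\eps,\qquad\int\rho(y)^{-d}1_{B_{C_0\rho(y)}(y)}(x)\dd y\le C .
\end{equation}
Jensen's inequality and \eqref{e:int} give $\theta\|Ju\|^2\le(1+C\eps)\|u\|^2$. Furthermore,
\[
\nabla Ju=\nabla_yMu+(\partial_rMu)\nabla\rho .
\]
Integrating \eqref{e:L2} and \eqref{e:L3} with the help of \eqref{e:int}, we find $\theta\oQ(Ju)\le(1+C\eps)Q(u)$. By \eqref{e:heinz},
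\begin{equation}\label{e:J}
\theta\,\oQ^\s(Ju)\le(1+C\eps)Q^\s(u).
\end{equation}

Let $\mu$ be the measure $\eta_{\rho(y)}(x-y)\dd y$ on $Y\times\R^d$, and let
\[
Tu(x,y)=u(x)-Ju(y).
\]
We have $\|Tu\|_\mu^2\le C\|u\|^2$ by \eqref{e:int}, and $\|\rho^{-1}Tu\|_\mu^2\le CQ(u)$ by \eqref{e:L1} and \eqref{e:int}. Here, $\rho$ is evaluated at $y$. Applying \eqref{e:heinz} to the multiplication by $\rho^{-2}$, we get
\begin{equation}\label{e:T}
\|\rho^{-\s}Tu\|_\mu^2\le CQ^\s(u).
\end{equation}

\emph{Step 3: Conclusion.}
The Euclidean inequality and \eqref{e:J} yield
\[
\eps^{2\s}\|\rho^{-\s}Ju\|_\mu^2\le(1+\eps)\theta\int\frac{(Ju)^2}{|y|_A^{2\s}}\dd y\le\frac{1+C\eps}{c_{d,\s}}Q^\s(u).
\]
With \eqref{e:int}, the triangle inequality and \eqref{e:T}, we conclude
\begin{align*}
\Big(\sum_{x\in Y}\frac{u(x)^2}{(R+|x|_A)^{2\s}}\Big)^{1/2}&\le(1+C\eps)\eps^\s\big(\|\rho^{-\s}Ju\|_\mu+\|\rho^{-\s}Tu\|_\mu\big)\\
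&\le\big(c_{d,\s}^{-1/2}+C\eps^\s\big)Q^\s(u)^{1/2}.
\end{align*}
It remains to choose $\eps$ small.
\end{proof}

The matching upper bound comes from the usual test functions of homogenization theory. It does not require $A$ to be positive definite.

\begin{pro}\label{p:test}
Almost surely, the following holds for all $0<\s\le1$, $f\in C_c^\infty(\R^d)$ and $\delta>0$. There are $u_r\in C_c(X)$ with $\sup_X|u_r-f(\cdot/r)|\to0$ and
\[
\limsup_{r\to\infty}r^{2\s-d}Q^\s(u_r)\le\theta\,\oQ^\s(f)+\delta .
\]
\end{pro}

\begin{proof}
For $k\in\N$, choose a bounded $\chi^k:\Omega\to\R^d$ such that the $j$-th component of $z+\chi^k\circ\tau_z-\chi^k$ has distance at most $1/k$ from $V_{e_j}$. The Gram matrix of these components is $\theta A_k$, where $A_k\to A$ by \eqref{e:flow}. For $g\in C_c^\infty(\R^d)$, let
\[
g_r(x)=g(x/r)+r^{-1}\chi^k(x)\cdot\nabla g(x/r).
\]
Then
\[
g_r(x+z)-g_r(x)=\frac1r\nabla g(x/r)\cdot\big(z+\chi^k(x+z)-\chi^k(x)\big)+O\Big(\frac{|z|}r\min\Big\{1,\frac{|z|}r\Big\}\Big).
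\]
The error vanishes unless $x/r$ or $(x+z)/r$ lies in the support of $g$. By \eqref{e:erg} and \eqref{e:tail},
\[
r^{2-d}Q(g_r)\to\theta\int\nabla g\cdot A_k\nabla g .
\]
For $\s=1$, we take $u_r=f_r$ with $k$ large.

For $\s<1$, we take $u_r=f(\cdot/r)$. By \eqref{e:K},
\[
r^{2\s-d}Q^\s(u_r)=\frac{\sin\pi\s}\pi\int_0^\infty I_r(\lambda)\lambda^{\s-2}\dd\lambda,
\]
where
\[
I_r(\lambda)=\inf_{v\in C_c(X)}\big(r^{2-d}Q(v)+\lambda r^{-d}\|u_r-v\|^2\big).
\]
The choices $v=0$ and $v=u_r$ give $I_r(\lambda)\le C\min\{1,\lambda\}$ for large $r$. The choices $v=g_r$ give
\[
\limsup_{r\to\infty}I_r(\lambda)\le\theta\inf_{g\in C_c^\infty(\R^d)}\big(\oQ(g)+\lambda\|f-g\|^2\big).
\]
Fatou's lemma and \eqref{e:K} for $\oQ$ complete the proof.
\end{proof}

\section{Proof of Optimality}\label{s:optimality}

The remaining step works on any graph. Let $\mathcal Q$ be the form of a connected graph over an infinite set $X$, possibly with a killing term. For $w\ge0$, we put
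\[
\|w\|=\sup_{0\ne\ph\in C_c(X)}\frac{w(\ph)}{\mathcal Q(\ph)},\qquad\|w\|_{\mathrm{ess}}=\inf_{K\subseteq X\text{ finite}}\|w1_{X\setminus K}\| .
\]
So, $w$ is a Hardy weight if and only if $\|w\|\le1$. For a Hardy weight $w$ and a vertex $o$, let
\[
\gamma(w)=\inf\{(\mathcal Q-w)(\ph)\mid\ph\in C_c(X),\ \ph(o)=1\}.
\]
We use the following criterion, \cite[Theorem~5.3]{KPP20}. For any choice of $o$, the weight $w$ is critical if and only if $\gamma(w)=0$. In this case, there is a \emph{null-sequence}, that is, a sequence $0\le\ph_k\le\psi$ in $C_c(X)$ which converges pointwise to the ground state $\psi$ and satisfies $(\mathcal Q-w)(\ph_k)\to0$.

\begin{pro}\label{p:opt}
Let $w_0\ge0$ satisfy $\|w_0\|<\infty$ and $\|w_0\|_{\mathrm{ess}}=1$. Then there is an optimal Hardy weight $w=gw_0$ such that $g>0$ and $g(x)\to1$ as $x\to\infty$.
\end{pro}

\begin{proof}
Since a multiple of $w_0\neq 0$ is a Hardy weight, the graph is transient. The completion $\mathcal D_0$ of $C_c(X)$ with respect to $\mathcal Q$ is thus a Hilbert space of functions with continuous point evaluations. In particular, $\|w\|<1$ implies $\gamma(w)>0$.

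Suppose that $\|w\|<1$ and that $w=(1-\eps)w_0$ outside of a finite set $K$, where $0<\eps<1$. We describe two ways of increasing $w$.

\emph{(I) For every $\delta>0$, there are a finite set $F\subseteq X\setminus K$ and $s\in(0,2\eps)$ such that $w'=w+sw_01_F$ satisfies $\|w'\|<1$ and $\gamma(w')\le\delta$.}

As $\|w_01_{X\setminus K}\|\ge1$, there is a finite $F\subseteq X\setminus K$ for which $w+2\eps w_01_F$ is not a Hardy weight. Let $s_0\in(0,2\eps)$ be maximal such that $w+s_0w_01_F$ is one. This weight is critical. Otherwise, the criterion, applied at each vertex of $F$, would allow us to increase $s_0$. Hence, $\gamma(w+sw_01_F)\to0$ as $s\nearrow s_0$. For $s<s_0$, we have $\|w+sw_01_F\|<1$ by convexity.

\emph{(II) Let $0<\eps'<\eps$ and let $(K_j)$ be an increasing exhaustion of $X$ by finite sets. For large $j$, the weight $w'=w+(\eps-\eps')w_01_{X\setminus K_j}$ satisfies $\|w'\|<1$ and $\gamma(w')\ge\gamma(w)/2$.}

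Put $v=w+\frac12\gamma(w)1_o$. This is the mean of $w$ and the Hardy weight $w+\gamma(w)1_o$, so $\|v\|<1$. It suffices to show that $v_j=v+(\eps-\eps')w_01_{X\setminus K_j}$ satisfies
\[
\limsup_{j\to\infty}\|v_j\|\le\max\{\|v\|,1-\eps'\}.
\]
Let $\mathcal Q(u_j)=1$. Passing to a subsequence, we write $u_j=u+h_j$ with $h_j\to0$ weakly in $\mathcal D_0$, and hence pointwise. Since $\mathcal D_0$ embeds continuously into $\ell^2(X,v+w_0)$, we have
\[
1=\mathcal Q(u)+\mathcal Q(h_j)+o(1),\qquad v_j(u_j)=v(u)+v_j(h_j)+o(1).
\]
Outside of a fixed finite set, $v_j\le(1-\eps')w_0$. As $h_j\to0$ pointwise and $\|w_0\|_{\mathrm{ess}}=1$, it follows that $v_j(h_j)\le(1-\eps')\mathcal Q(h_j)+o(1)$. This proves (II).

We now alternate these two steps. Start with $w_1=(1-\eps_1)w_0$, where $\eps_1\in(0,1)$ is such that $\|w_1\|<1$, and with $K_1=\emptyset$. Given $w_n$, $\eps_n$ and $K_n$, apply (I) with $\delta=1/n$ to get $w'$ and $F$. Then apply (II) to $w'$ with
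\[
\eps'=\eps_{n+1}=\min\Big\{\frac{\eps_n}2,\frac{\gamma(w')}{2n}\Big\}.
\]
We choose the finite set $K_{n+1}$ in this step so large that it contains $K_n$, $F$ and the first $n$ vertices of an enumeration of $X$. The resulting weight $w_{n+1}\ge w_n$ satisfies
\begin{equation}\label{e:gamma}
n\eps_{n+1}\le\gamma(w_{n+1})\le1/n .
\end{equation}

The monotone limit $w$ of $(w_n)$ is a Hardy weight with $\gamma(w)=0$, so it is critical. By construction,
\[
w=w_n\ \text{ on }K_n,\qquad(1-\eps_n)w_0\le w\le(1+\eps_n)w_0\ \text{ on }X\setminus K_n .
\]
This gives the asymptotics, and it also gives $(1-2\eps_n)w\le w_n$. Let $\psi$ be the ground state with $\psi(o)=1$ and let $(\ph_k)$ be a null-sequence. Then
\[
\gamma(w_n)\ph_k(o)^2\le(\mathcal Q-w_n)(\ph_k)\le(\mathcal Q-w)(\ph_k)+2\eps_nw(\psi).
\]
Letting $k\to\infty$ and using \eqref{e:gamma}, we obtain $w(\psi)\ge(n-1)/2$ for all $n\ge2$. Hence, $w$ is null-critical.
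\end{proof}

We are now in a position to prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be positive definite. Let $Y'$ have full density and suppose that $\lambda W_\s1_{Y'}$ is a Hardy weight. We test it with the functions $u_r$ from Proposition~\ref{p:test}. By \eqref{e:erg},
\[
\lambda\theta\int W_\s f^2\le\liminf_{r\to\infty}r^{2\s-d}\lambda\sum_{Y'}W_\s u_r^2\le\theta\,\oQ^\s(f)+\delta .
\]
Since $f$ and $\delta$ are arbitrary and the Euclidean constant is sharp, $\lambda\le1$. This proves (b).

Let $Y$ be a regular set, which exists by Proposition~\ref{p:regular}, and let $w_0=W_\s1_Y$. By Proposition~\ref{p:family}, we have $\|w_0\|<\infty$ and $\|w_0\|_{\mathrm{ess}}\le1$ with respect to $Q^\s$. Removing a finite set preserves full density, so (b) gives $\|w_0\|_{\mathrm{ess}}\ge1$. Now, (a) follows from Proposition~\ref{p:opt}. Note that this argument applies to every regular set.

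In both cases of (c), we have $X=\Z^d$, and Proposition~\ref{p:moment} shows that $X$ is regular. If $b$ is deterministic, then $H$ and $\ell$ can be taken constant by \eqref{e:path}. In the other case, we take $\ell=1$ and $H=1+\max_jb(0,e_j)^{-1}$.

Finally, let $A=0$. Then $\oQ^\s=0$, and we apply Proposition~\ref{p:test} with $f=1$ on $B_1$. For every Hardy weight $w$ and every $\delta>0$, this yields $\limsup r^{2\s-d}\sum_{X\cap B_r}w\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iid}]
We first show that (i) implies the hypothesis of Proposition~\ref{p:moment}, where now $p=d/2$.

Suppose that $\PP(\beta=0)=0$, so that $X=\Z^d$. There are $2d$ edge-disjoint paths from $0$ to $e_j$ in $B_3$: the edge itself, $2d-2$ paths of length three and one path of length nine. Let $\beta_j$ be the maximum over these paths of the smallest conductance on the path. Then \eqref{e:H} holds with $\ell=3$ and $H=1+9\max_j\beta_j^{-1}$. By independence,
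\[
\PP(\beta_j\le t)\le\big(9\,\PP(\beta\le t)\big)^{2d}\le9^{2d}\,\PP(D\le2dt).
\]
So, (i) gives $\E H^p<\infty$.

Suppose that $\PP(\beta=0)>0$. With positive probability, $2d-1$ given summands of $D$ vanish. Hence, (i) is equivalent to
\[
\E[\beta^{-p}\mid\beta>0]<\infty .
\]
Call an edge open if its conductance is positive. Let $\ell$ be the least positive integer such that $\pi(0)$ is joined to each $\pi(e_j)$ by an open path in $B_\ell$ with at most $\ell$ edges. We use two facts about supercritical percolation:
\begin{itemize}
\item The probability of $X\cap B_n=\emptyset$ decays exponentially in $n$, see \cite[Chapters~7 and~11]{Gri99}.
\item There is $C$ such that the probability that $x$ and $y$ are connected, but not by an open path of length at most $C|x-y|$, decays exponentially in $|x-y|$, see \cite[Theorem~1.1]{AP96}.
\end{itemize}
Joining $\pi(0)$ and $\pi(e_j)$ to a point of $X\cap B_n(4ne_1)$, we infer by a union bound that $\ell$ has exponential tails. The estimate \eqref{e:H} holds with $H=1+\ell/\beta_*$, where $\beta_*$ is the smallest positive conductance in $B_\ell$. Given the set of open edges, $\ell$ is determined and the positive conductances are independent. Thus, the conditional expectation of $H^p$ is at most $C\ell^{p+d}$, and $\E(H\ell^{d+1})^p<\infty$ follows.

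In particular, Bernoulli percolation has a positive definite effective matrix. For a general law, choose $t>0$ with $\PP(\beta\ge t)>p_c$. Then $b$ dominates $t$ times the indicator of the infinite cluster of edges with conductance at least $t$. The right hand side of \eqref{e:A} is monotone in $b$, so $A$ is positive definite. By symmetry, $A=aI$.

If (i) holds, then $X$ is regular, and the proof of Theorem~\ref{main}~(a) with $Y=X$ gives (iii). Clearly, (iii) implies (ii).

Now, assume that (i) fails. We claim that, almost surely,
\begin{equation}\label{e:trap}
\liminf_{x\in X,\ |x|\to\infty}|x|^2\deg(x)=0 .
\end{equation}
If $\PP(\beta=0)=0$, then the degrees of the vertices with even coordinate sum are independent copies of $D$. For every $\eps>0$, the sum of $\PP(D\le\eps|x|^{-2})$ over these vertices diverges. The Borel--Cantelli lemma gives \eqref{e:trap}.

If $\PP(\beta=0)>0$, then the leaves of $X$ have positive density. Indeed, $e_1$ is connected to infinity in $\Z^d\setminus\{0\}$ with positive probability, and this event is independent of the edges at $0$. Given the set of open edges, the degrees of the leaves are independent, with the law of $\beta$ conditioned on $\beta>0$. As $\E[\beta^{-d/2}\mid\beta>0]=\infty$, the sum of $\PP(\beta\le\eps|x|^{-2}\mid\beta>0)$ over the leaves diverges. Again, \eqref{e:trap} follows.

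By Jensen's inequality, every Hardy weight satisfies
\[
w(x)\le Q^\s(1_x)\le Q(1_x)^\s=\deg(x)^\s .
\]
So, \eqref{e:trap} excludes (ii).
\end{proof}

\begin{rem}
Unlike the weight in \cite{CR18,KN23}, the optimal weights obtained here are not given by a closed formula, and we obtain no rate in their asymptotics. Theorem~\ref{main} also leaves open the anisotropic case in which $A$ is singular but not zero.
\end{rem}

\end{document}
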